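\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate]{label=(\roman*)}
\renewcommand{\hat}{\widehat}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Covering skew bracoids by skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin-Lyons and Truman showed that Hopf-Galois structures on finite separable field extensions correspond to skew bracoids. We strengthen this correspondence. If $K$ is Hilbertian (for example, a number field) then every finite separable extension $L/K$ lies in a finite Galois extension $E/K$ such that all the Hopf-Galois structures on $L/K$ are quotients of structures on $E/K$, and so are described by skew braces and strong left ideals. This fails for some non-Hilbertian fields. The algebraic basis of the result is that every skew bracoid is, up to equivalence, the quotient of a skew brace by a strong left ideal. We also determine exactly when this skew brace can be chosen to have soluble additive group. In particular, a finite group is a quotient of the multiplicative group of a finite skew brace with soluble additive group if and only if each of its nonabelian composition factors is isomorphic to $\GL_3(2)$.
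\end{abstract}

\maketitle

\section{Introduction} \label{sec_introduction}

A \textit{skew bracoid}, as defined by Martin-Lyons and Truman \cite{MLT}, is a pair of groups $(G,\cdot)$ and $(N,\star)$ with a transitive action $\odot$ of $G$ on $N$ satisfying
\begin{equation} \label{eqn_relation}
g \odot (\eta \star \mu) = (g \odot \eta) \star (g \odot e_N)^{-1} \star (g \odot \mu) \mbox{ for all } g \in G \mbox{ and } \eta,\mu \in N.
\end{equation}
When the two groups have the same underlying set $B$ and $\odot$ is the operation $\cdot$, we recover a \textit{skew brace} $(B,\star,\cdot)$ in the sense of Guarnieri and Vendramin \cite{GV17}, with \textit{additive group} $(B,\star)$ and \textit{multiplicative group} $(B,\cdot)$. Both objects are tied to Hopf-Galois theory through the theorem of Greither and Pareigis \cite{GP87}. Hopf-Galois structures on a Galois extension correspond to skew braces whose multiplicative group is the Galois group (\cite[Appendix A]{SV18}, \cite{ST23}). The main theorem of \cite{MLT} extends this to separable extensions, at the price of replacing skew braces by skew bracoids.

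It is not clear from that theorem how much larger the separable theory is than the Galois theory. The quotient of a skew brace by a \textit{strong left ideal} is a skew bracoid, and a Hopf-Galois structure on a Galois extension may have quotients that live on non-normal subextensions. Martin-Lyons and Truman ask whether all skew bracoids arise in this way \cite[Remark 2.6]{MLT}. If the group $G$ is held fixed then they do not: a transitive action of $\GL_3(2)$ on $\F_2^3$ gives a counterexample (Example 2.22 of the published version of \cite{MLT}; see also \cite[Section 2]{CKMT}). However, in Hopf-Galois theory $G$ is the group of an auxiliary Galois extension, which we are free to enlarge. Enlarging it replaces the skew bracoid by an \textit{equivalent} one, so the example leaves open the question that matters for field extensions.

The same action of $\GL_3(2)$ is central to the study of Byott's conjecture that a finite skew brace with soluble additive group has soluble multiplicative group. Byott \cite{By24} showed that $\GL_3(2)$ is the only nonabelian composition factor that can occur in a \textit{minimal} counterexample. Di Matteo, Ferrara, and Trombetti \cite{DFT} recently disproved the conjecture by building one explicit skew brace on top of this action, and Damele \cite{Da26} has shown that the conjecture holds when the additive group has nilpotent derived subgroup. The construction in \cite{DFT} is the closest antecedent of the present work.

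In Section \ref{sec_covers} we introduce \textit{covers} of skew bracoids and give two ways to construct them. The first puts the mechanism of \cite{DFT} into a general form, and shows that every skew bracoid is equivalent to the quotient of a skew brace by a strong left ideal (Theorem \ref{thm_cover}).

In Section \ref{sec_soluble} we prove that this skew brace can be chosen with soluble additive group precisely when $N$ is soluble and every nonabelian composition factor of $G$ is $\GL_3(2)$ (Theorem \ref{thm_soluble}). This measures the failure of Byott's conjecture exactly, as far as quotients of the multiplicative group are concerned: Byott's restriction on composition factors holds without any minimality hypothesis, and it is the only restriction (Corollary \ref{cor_quotients}).

Our main result is in Section \ref{sec_HGS}. Given a separable extension $L$ of a Hilbertian field $K$, we construct a single Galois extension $E/K$ such that every Hopf-Galois structure on $L/K$ is a quotient of one on $E/K$ (Theorem \ref{thm_main}). Over such fields, therefore, the correspondence of \cite{MLT} can be upgraded to a correspondence with skew braces. We also give a necessary and sufficient condition for the analogous statement about structures of soluble type (Theorem \ref{thm_soluble_type}), and show that the hypothesis on $K$ cannot be omitted (Proposition \ref{prop_counterexample}).

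\textbf{Conventions} Groups are finite, although nothing in Section \ref{sec_covers} depends on this. We write $e$ or $e_N$ for the identity of a group $N$. Unless stated otherwise, references to \cite{MLT} follow the numbering of the arXiv version of May 2023. The classification of finite simple groups is used only in Proposition \ref{prop_simple} and the results that depend on it; Theorems \ref{thm_cover} and \ref{thm_main} are independent of it.

\section{Covers and constructions} \label{sec_covers}

Throughout this section $(G,N)$ is a skew bracoid and $S=\Stab_G(e_N)$. We recall from \cite[Theorem 2.8]{MLT} that the rule
\[ {}^{\gamma(g)}\eta = (g \odot e_N)^{-1} \star (g \odot \eta) \]
defines a homomorphism $\gamma : G \rightarrow \Aut(N)$, that $g \mapsto g \odot e_N$ is a surjective $1$-cocycle for this action, and that $\odot$ maps $G$ into the holomorph $\Hol(N)$. Skew bracoids with the same group $N$ and the same image in $\Hol(N)$ are called \textit{equivalent}. A \textit{strong left ideal} of a skew brace $(B,\star,\cdot)$ is a normal subgroup $A$ of $(B,\star)$ that is stable under $\gamma(B)$. It is also a subgroup of $(B,\cdot)$, its left cosets for the two operations agree, and left translation makes $(B,B/A)$ a skew bracoid \cite[Proposition 2.4]{MLT}.

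\begin{definition}
A \textit{cover} of $(G,N)$ is a skew bracoid $(\hat G,\hat N)$ together with surjective homomorphisms $\varphi : \hat G \rightarrow G$ and $\psi : \hat N \rightarrow N$ such that
\[ \psi(x \odot \nu) = \varphi(x) \odot \psi(\nu) \mbox{ for all } x \in \hat G \mbox{ and } \nu \in \hat N. \]
The cover is \textit{split} if $\varphi$ has a homomorphic section, and \textit{regular} if $\hat G$ acts regularly on $\hat N$. The \textit{stabilizer} of the cover is $\Stab_{\hat G}(e_{\hat N})$.
\end{definition}

A cover of a cover is a cover. Our interest in regular covers comes from the following observation.

\begin{proposition} \label{prop_regular}
Let $(\hat G,\hat N)$ be a regular cover of $(G,N)$. Then there is a skew brace $(\hat G,\star,\cdot)$, with additive group isomorphic to $\hat N$, in which $A=\varphi^{-1}(S)$ is a strong left ideal. The map $xA \mapsto \varphi(x) \odot e_N$ is an isomorphism $(\hat G/A,\star) \rightarrow N$, and under this identification $(\hat G,\hat G/A)$ is equivalent to $(G,N)$.
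\end{proposition}
\begin{proof}
Transport the operation of $\hat N$ to $\hat G$ along the bijection $x \mapsto x \odot e$. The action $\odot$ becomes left multiplication, so \eqref{eqn_relation} shows that we obtain a skew brace. The map $\theta(x) = \psi(x \odot e) = \varphi(x) \odot e_N$ is a surjective homomorphism $(\hat G,\star) \rightarrow N$ with kernel $A$, and $\theta(x \cdot y) = \varphi(x) \odot \theta(y)$. For $y \in A$ we therefore have
\[ \theta({}^{\gamma(x)}y) = \theta(x)^{-1} \star (\varphi(x) \odot e_N) = e_N, \]
so $A$ is a strong left ideal. Finally, $\theta$ identifies the action of $\hat G$ on $\hat G/A$ with its action on $N$ through the surjection $\varphi$.
\end{proof}

To construct covers we work in the group $\Gamma = N \rtimes_{\gamma} G$. There are two embeddings $i,j : G \rightarrow \Gamma$, given by
\[ i(g) = (e_N,g), \qquad j(g) = (g \odot e_N, g); \]
the second is a homomorphism by the cocycle identity. We have $i(g)=j(g)$ if and only if $g \in S$, so $i(G) \cap j(G) = i(S)$. Moreover,
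\begin{equation} \label{eqn_ij}
j(g) \, \eta \, i(g)^{-1} = g \odot \eta \mbox{ for all } g \in G \mbox{ and } \eta \in N.
\end{equation}
The next proposition lifts this formula to an extension of $\Gamma$. The idea of acting on the left and right through a pair of homomorphisms goes back to Byott and Childs \cite{BC12}.

\begin{proposition} \label{prop_general}
Let $\Gamma$ act by automorphisms on a group $W$, and let $\varphi : \hat G \rightarrow G$ be a surjective homomorphism. Suppose that $a,b : \hat G \rightarrow W$ are functions such that
\[ \alpha(x) = a(x) \, i(\varphi(x)) \quad \mbox{and} \quad \beta(x) = b(x) \, j(\varphi(x)) \]
define homomorphisms $\hat G \rightarrow W \rtimes \Gamma$, and that
\begin{equation} \label{eqn_onto}
W = \{ b(x)a(x)^{-1} \mid x \in \varphi^{-1}(S) \}.
\end{equation}
Let $\hat N = W \rtimes N$. Then the rule $x \odot \nu = \beta(x) \nu \alpha(x)^{-1}$ makes $(\hat G,\hat N)$ a cover of $(G,N)$, with stabilizer $\{ x \in \varphi^{-1}(S) \mid a(x)=b(x) \}$.
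\end{proposition}
\begin{proof}
The group $\hat N$ is the kernel of the projection $W \rtimes \Gamma \rightarrow G$, which sends both $\alpha(x)$ and $\beta(x)$ to $\varphi(x)$. Hence the rule defines an action of $\hat G$ on $\hat N$. It satisfies \eqref{eqn_relation}, since
\[ \beta(x)\nu\nu'\alpha(x)^{-1} = \left( \beta(x)\nu\alpha(x)^{-1} \right) \left( \beta(x)\alpha(x)^{-1} \right)^{-1} \left( \beta(x)\nu'\alpha(x)^{-1} \right). \]
Let $\psi : \hat N \rightarrow N$ be the projection. By \eqref{eqn_ij} we have $\psi(x \odot \nu) = \varphi(x) \odot \psi(\nu)$. Since $G$ is transitive on $N$, every $\hat G$-orbit meets $\ker(\psi)=W$. For $x \in \varphi^{-1}(S)$ we have $x \odot e = b(x)a(x)^{-1}$, so by \eqref{eqn_onto} the orbit of $e$ contains $W$. Thus the action is transitive. An element fixing $e$ must lie in $\varphi^{-1}(S)$, so the same formula gives the stabilizer.
\end{proof}

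Both of our applications use an induced cocycle. For each $\mu \in N$ choose $t_\mu \in G$ with $t_\mu \odot e_N = \mu$, taking $t_{e_N} = e_G$, and put
\[ \sigma(g,\mu) = t_\mu^{-1} \, g \, t_{g^{-1} \odot \mu} \in S. \]
Then for $g,h \in G$ and $s \in S$ we have
\begin{equation} \label{eqn_sigma}
\sigma(gh,\mu) = \sigma(g,\mu) \, \sigma(h, g^{-1} \odot \mu) \quad \mbox{and} \quad \sigma(s,e_N)=s.
\end{equation}
The first construction combines the Krasner-Kaloujnine embedding of $G$ in a wreath product with a group of functions constrained at $e_N$. These two ingredients appear in \cite{DFT} in the case $G=\GL_3(2)$, $N=\F_2^3$.

\begin{proposition} \label{prop_wreath}
Let $\chi : S \rightarrow T$ be a group homomorphism, and let $H$ be a subgroup of $T$ such that $T = \chi(S)H$. Let
\[ V = \{ w : N \rightarrow T \mid w(e_N) \in H \}, \]
with pointwise multiplication, and let $G$ act on $V$ by permuting the coordinates via $\gamma$. Then $(G,N)$ has a split cover $(V \rtimes G, \, T \wr N)$ whose stabilizer is isomorphic to $\chi^{-1}(H)$.
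\end{proposition}
\begin{proof}
The group $\Gamma$ acts on the set $N$ by $(\eta,g)[\mu] = \eta \star {}^{\gamma(g)}\mu$, so that $i(g)$ acts as $\gamma(g)$ and $j(g)$ acts as $\mu \mapsto g \odot \mu$. Let $W$ be the group of all functions $N \rightarrow T$, on which $z \in \Gamma$ acts by $({}^{z}w)(\mu) = w(z^{-1}[\mu])$. Then $W \rtimes N$ is the regular wreath product $T \wr N$. Since $i(G)$ fixes $e_N$, it stabilizes $V$, and acts on it as in the statement.

Define $c : G \rightarrow W$ by $c(g)(\mu) = \chi(\sigma(g,\mu))$. By \eqref{eqn_sigma} we have $c(gh) = c(g) \, {}^{j(g)}c(h)$, so $g \mapsto c(g)j(g)$ is a homomorphism. Let $\hat G = V \rtimes G$, let $\varphi$ be the projection, and put
\[ a(v,g) = v, \qquad b(v,g) = c(g). \]
The resulting maps $\alpha$ and $\beta$ are homomorphisms. For $s \in S$ we have $c(s)(e_N) = \chi(s)$, so
\[ \{ c(s)v^{-1} \mid v \in V \} = \{ w \in W \mid w(e_N) \in \chi(s)H \}. \]
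Since $T=\chi(S)H$, condition \eqref{eqn_onto} holds, and Proposition \ref{prop_general} gives a cover. Its stabilizer consists of the pairs $(c(s),s)$ with $s \in S$ and $c(s) \in V$, so $\varphi$ maps it isomorphically onto $\chi^{-1}(H)$.
\end{proof}

\begin{theorem} \label{thm_cover}
Every skew bracoid $(G,N)$ is equivalent to the quotient of a skew brace by a strong left ideal. The skew brace may be chosen to have additive group $S \wr N$ and multiplicative group $S^{N \setminus \{ e_N \}} \rtimes G$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop_wreath} with $T=S$, with $\chi$ the identity map, and with $H$ trivial. The resulting cover is regular, so Proposition \ref{prop_regular} applies.
\end{proof}

\begin{example} \label{eg_168}
The holomorph of $N=\F_2^3$ contains a transitive subgroup $G \cong \GL_3(2)$, for which $S \cong C_7 \rtimes C_3$ \cite[Theorem 3.6]{By24}. Theorem \ref{thm_cover} gives a skew brace of order $8 \cdot 21^8$ with soluble additive group $S \wr \F_2^3$ and insoluble multiplicative group $S^7 \rtimes \GL_3(2)$. This is a variant of the example in \cite{DFT}, whose order is smaller by a factor of $3$.
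\end{example}

Proposition \ref{prop_wreath} shrinks the stabilizer by means of a homomorphism defined on $S$. Our second construction needs only a cocycle on $S$, but may enlarge the stabilizer by an abelian group. It will allow us to remove nonabelian composition factors from the stabilizer without introducing them into the additive group.

\begin{proposition} \label{prop_abelian}
Let $(S,C)$ be a skew bracoid in which $C=(C,+)$ is abelian. Then $(G,N)$ has a split cover such that $\ker(\varphi)$ and $\ker(\psi)$ are abelian and $\varphi$ maps the stabilizer of the cover onto $\Stab_S(0)$.
\end{proposition}
\begin{proof}
View $C$ as an $S$-module via the $\gamma$-function of $(S,C)$, and let $\chi(s) = s \odot 0$. Then $\chi : S \rightarrow C$ is surjective and $\chi(ss') = \chi(s) + s\chi(s')$. Let
\[ W = \{ w : \Gamma \rightarrow C \mid w(y \, i(s)) = s^{-1}w(y) \mbox{ for all } y \in \Gamma \mbox{ and } s \in S \}, \]
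on which $z \in \Gamma$ acts by $({}^{z}w)(y) = w(z^{-1}y)$. An element of $W$ is specified by an arbitrary choice of values on a set of left coset representatives of $i(S)$.

Let $V_1$ consist of the elements of $W$ that vanish on $i(G)$, and $V_2$ of those that vanish on $j(G)$. Then $V_1$ is stable under $i(G)$ and $V_2$ is stable under $j(G)$. We claim that
\begin{equation} \label{eqn_sum}
V_1+V_2 = \{ w \in W \mid w(e)=0 \}.
\end{equation}
The left side is clearly contained in the right. If $w(e)=0$ then $w$ vanishes on $i(S) = i(G) \cap j(G)$. Hence the function $w'$ that agrees with $w$ on $i(G)$ and is zero elsewhere lies in $V_2$, while $w-w' \in V_1$. This proves \eqref{eqn_sum}.

For $g \in G$ let $c(g) \in W$ be the function that vanishes outside $j(G)$ and satisfies $c(g)(j(t_\mu)) = \chi(\sigma(g,\mu))$ for all $\mu \in N$. Since $g^{-1}t_\mu = t_{g^{-1} \odot \mu} \, \sigma(g,\mu)^{-1}$, and $i$ agrees with $j$ on $S$, we have
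\[ ({}^{j(g)}c(h))(j(t_\mu)) = \sigma(g,\mu) \, \chi(\sigma(h,g^{-1} \odot \mu)). \]
Combining this with \eqref{eqn_sigma} and the cocycle identity for $\chi$ gives $c(gh) = c(g) + {}^{j(g)}c(h)$. Also $c(s)(e) = \chi(s)$ for $s \in S$.

Now let $\hat G = (V_1 \times V_2) \rtimes G$, where $G$ acts on $V_1$ via $i$ and on $V_2$ via $j$. Let $\varphi$ be the projection, and put
\[ a(v_1,v_2,g) = v_1, \qquad b(v_1,v_2,g) = v_2 + c(g). \]
Then $\alpha$ is a homomorphism, and so is $\beta$, because $W$ is abelian. Fix $s \in S$. By \eqref{eqn_sum}, as $v_1$ and $v_2$ vary the element $v_2+c(s)-v_1$ runs through all $w \in W$ with $w(e)=\chi(s)$. Since $\chi$ is surjective, \eqref{eqn_onto} holds and we obtain a cover, with $\ker(\psi)=W$. Its stabilizer contains an element lying over $s$ if and only if $\chi(s)=0$.
\end{proof}

Finally, we note that quotients of skew braces persist under split extensions. The skew brace used here is a semidirect product of the kind considered in \cite{SV18}.

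\begin{proposition} \label{prop_persist}
Let $(B,\star,\cdot)$ be a skew brace with strong left ideal $A$, and let $(B,\cdot)$ act by automorphisms on a group $V$. Then there is a skew brace with multiplicative group $V \rtimes (B,\cdot)$ and additive group $V \times (B,\star)$. The preimage of $A$ is a strong left ideal of it, and the additive quotient is $(B/A,\star)$.
\end{proposition}
\begin{proof}
The skew brace relation holds in the second coordinate by hypothesis. In the first coordinate it reads $v \, {}^{x}(v'v'') = (v \, {}^{x}v') v^{-1} (v \, {}^{x}v'')$, which is also true. The projection onto $B$ respects both operations, and the remaining claims follow.
\end{proof}

\section{Soluble additive groups} \label{sec_soluble}

In this section we decide which skew bracoids have a regular cover $(\hat G,\hat N)$ with $\hat N$ soluble. Theorem \ref{thm_cover} shows that it is sufficient for $N$ and $S$ to be soluble. The exact condition involves the following class.

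\begin{definition}
Let $\C$ be the class of finite groups all of whose nonabelian composition factors are isomorphic to $\GL_3(2) \cong \PSL_2(7)$.
\end{definition}

This class contains the soluble groups and is closed under quotients and extensions. It is also closed under subgroups, because every proper subgroup of $\GL_3(2)$ is soluble.

Let $V$ be a finite vector space over $\F_p$. A subgroup $R$ of $\Hol(V)$ acts on $V$ by affine maps, and also linearly via $\gamma$. Orbits and fixed points will refer to the affine action, whereas submodules, $V^R$, and $[V,R]$ will refer to the linear action. Byott \cite[Theorem 3.7]{By24} classifies the insoluble transitive subgroups of $\Hol(V)$ that act irreducibly and have soluble point stabilizers. We need less precise information, but with no assumption on the stabilizers. Following Byott, we use Guralnick's theorem \cite[Theorem 1]{Gu83}: if a nonabelian simple group $T$ has a subgroup of prime power index $p^a>1$, then one of the following holds.
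\begin{enumerate}[label=(\alph*)]
\item $T \cong A_n$ and $p^a=n$.
\item $T \cong \PSL_n(q)$ and $p^a = (q^n-1)/(q-1)$.
\item $T \cong \PSL_2(11)$, $M_{11}$, or $M_{23}$, and $p^a = 11$, $11$, or $23$ respectively.
\item $T \cong \mathrm{PSU}_4(2)$ and $p^a=27$.
\end{enumerate}

\begin{proposition} \label{prop_simple}
Let $T$ be a nonabelian simple subgroup of $\Hol(V)$. Suppose that $V$ is a semisimple $\F_p[T]$-module and that the length of each $T$-orbit is a power of $p$. Then $T \cong \GL_3(2)$, and the orbits of $T$ are the cosets of $[V,T]$.
\end{proposition}
\begin{proof}
The kernel of the linear action of $T$ consists of translations, so it is trivial. Let $p^a>1$ be the greatest length of a $T$-orbit.

Suppose that $R \leq T$ has order prime to $p$ and fixes a point in every $T$-orbit. There are at least $|V|/p^a$ orbits, and the fixed points of $R$ form a coset of $V^R$. Hence
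\begin{equation} \label{eqn_codim}
\dim(V/V^R) \leq a,
\end{equation}
and $R$ acts faithfully on $V/V^R$ by Maschke's theorem. This applies to every $r$-subgroup, where $r \neq p$ is prime. Take $R$ to be elementary abelian of order $r^m$. On a nontrivial irreducible module $R$ acts with kernel of index $r$, so $V/V^R$ has at least $m$ nontrivial irreducible summands. The order of each is congruent to $1$ modulo $r$. Therefore
\begin{equation} \label{eqn_rank}
m \leq a \quad \mbox{and} \quad (r+1)^m \leq p^a.
\end{equation}

We compare this with Guralnick's list. In case (c) we have $a=1$ and $T$ contains $C_2^2$. In case (d) we have $a=3$ and $T$ contains $C_2^4$. Both contradict \eqref{eqn_rank}. In case (a), if $p$ is odd then a product of $\lfloor n/4 \rfloor$ four-groups gives $9^{\lfloor n/4 \rfloor} \leq n$, which is false for $n \geq 5$. If $p=2$ then $n \geq 8$, and a group generated by disjoint $3$-cycles gives $4^{\lfloor n/3 \rfloor} \leq n$, which is again false.

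Thus we are in case (b). Write $q=r^f$ with $r$ prime, and note that $r \neq p$. The transvections with a given axis form an elementary abelian group of order $q^{n-1}$, so \eqref{eqn_rank} gives
\[ (q+1)^{n-1} \leq (r+1)^{f(n-1)} \leq p^a = 1+q+\cdots+q^{n-1} \leq (q+1)^{n-1}. \]
Equality throughout forces $f=1$ and $n=2$. Since $T$ is simple we have $r \geq 5$, so $p=2$ and $T \cong \PSL_2(r)$ with $r=2^a-1$ and $a \geq 3$.

Let $H$ be the normalizer of a Sylow $r$-subgroup of $T$. It has odd order $r(r-1)/2$ and index $2^a$. A proper subgroup of $T$ has index at least $r$, so if its index is a power of $2$ then its order is $r(r-1)/2$. It then has a normal Sylow $r$-subgroup, and so is conjugate to $H$. Hence $H$ fixes a point in every $T$-orbit, and by \eqref{eqn_codim} it embeds in $\GL_a(2)$. A subgroup of prime order $2^a-1$ in $\GL_a(2)$ is a Singer subgroup, whose normalizer has order $a(2^a-1)$. Thus $2^{a-1}-1$ divides $a$, so $a=3$ and $T \cong \GL_3(2)$.

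The nontrivial irreducible $\F_2[T]$-modules have dimensions $3,3,8$, and the fixed space of a subgroup of order $7$ in them has codimension $3,3,6$ respectively. By \eqref{eqn_codim} and semisimplicity, $V = V^T \oplus U$, where $U=[V,T]$ has order $8$. The group $T$ acts on $V/U$ by translations, hence trivially. So an orbit of length $8$ is a coset of $U$. The translations by elements of $V^T$ commute with $T$ and permute the cosets of $U$ transitively, so every coset is an orbit.
\end{proof}

\begin{proposition} \label{prop_irreducible}
Let $G$ be a transitive subgroup of $\Hol(V)$ such that $V$ is an irreducible $\F_p[G]$-module. Then every minimal normal subgroup $M$ of $G$ is transitive and belongs to $\C$.
\end{proposition}
\begin{proof}
The orbits of a normal subgroup of a transitive group have equal length, so the orbits of any subnormal subgroup of $G$ have length dividing $|V|$.

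If $M$ is abelian then it follows that $M$ is a $p$-group. Hence $V^M$ is a nonzero submodule, so $V^M=V$ and $M$ consists of translations. These form a nonzero submodule of $V$, so $M$ is transitive.

Otherwise $M = T_1 \times \cdots \times T_k$ with each $T_\ell$ nonabelian simple. By two applications of Clifford's theorem $V$ is a semisimple $\F_p[T_\ell]$-module, so Proposition \ref{prop_simple} applies to each $T_\ell$. Thus $M \in \C$, and each $M$-orbit is stable under translation by $\sum_\ell [V,T_\ell] = [V,M]$. This is a nonzero submodule, so it equals $V$, and $M$ is transitive.
\end{proof}

\begin{theorem} \label{thm_soluble}
For a finite skew bracoid $(G,N)$, the following conditions are equivalent:
\begin{enumerate}
\item $(G,N)$ has a finite regular cover $(\hat G,\hat N)$ with $\hat N$ soluble;
\item $N$ is soluble and $G \in \C$;
\item $N$ is soluble, and $(G,N)$ has a finite regular cover that is a composite of split covers in each of which $\ker(\varphi)$ and $\ker(\psi)$ are abelian.
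\end{enumerate}
\end{theorem}
\begin{proof}
It is clear that (iii) implies (i).

To show that (i) implies (ii) it is enough, by Proposition \ref{prop_regular}, to prove that $(B,\cdot) \in \C$ whenever $(B,\star,\cdot)$ is a finite skew brace with $(B,\star)$ soluble. We use induction on $|B|$, and assume that $|B|>1$. The group $(B,\star)$ has a proper characteristic subgroup with elementary abelian quotient. Let $A$ be maximal among the proper $\gamma(B)$-stable subgroups of $(B,\star)$ containing it. Then $A$ is a strong left ideal, and $V=B/A$ is an irreducible module for $(B,\cdot)$ over some field $\F_p$. Since $A$ is a skew brace with soluble additive group, $(A,\cdot) \in \C$ by induction.

Let $D$ be the kernel of the action of $(B,\cdot)$ on $V$ by left translation. Then $D \leq (A,\cdot)$, so $D \in \C$. The group $\overline{B} = (B,\cdot)/D$ is a transitive subgroup of $\Hol(V)$, with point stabilizer $A/D$. By Proposition \ref{prop_irreducible} it has a transitive normal subgroup $M \in \C$. Hence $\overline{B} = M(A/D)$, so $\overline{B}/M$ is a quotient of $(A,\cdot)$ and lies in $\C$. Since $\C$ is closed under extensions, $(B,\cdot) \in \C$.

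Finally, suppose that (ii) holds. We build the cover in (iii) in two stages. Suppose that we have constructed a composite $(G_k,N_k)$ of covers of the permitted kind, beginning with $(G_0,N_0)=(G,N)$. Let $S_k$ be its stabilizer, and let $\overline{S}_k$ be the image of $S_k$ in $G$.

If $\overline{S}_k$ is nontrivial, choose a simple quotient $Q$ of it. Since $\overline{S}_k \in \C$, the group $Q$ is either cyclic of prime order or isomorphic to $\GL_3(2)$. In both cases there is a skew bracoid $(Q,C)$ with $C$ abelian and nontrivial: in the first case let $Q$ act on itself by translation, and in the second use Example \ref{eg_168}. Letting $S_k$ act through $Q$, we obtain a skew bracoid $(S_k,C)$. Proposition \ref{prop_abelian} now gives a cover $(G_{k+1},N_{k+1})$ of $(G_k,N_k)$ for which $\overline{S}_{k+1}$ is the preimage in $\overline{S}_k$ of the proper subgroup $\Stab_Q(0)$.

After finitely many steps $\overline{S}_k$ is trivial. Then $S_k$ lies in the kernel of $G_k \rightarrow G$, so it is soluble. As long as $S_k$ is nontrivial, apply Proposition \ref{prop_wreath} with $H$ trivial and $\chi$ a surjection from $S_k$ onto a group of prime order. This gives a split cover with abelian kernels, whose stabilizer is isomorphic to $\ker(\chi)$ and so is a smaller soluble group. The process ends with a regular cover.
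\end{proof}

Taking $N$ to be trivial, we obtain

\begin{corollary} \label{cor_quotients}
A finite group is a quotient of the multiplicative group of a finite skew brace with soluble additive group if and only if it belongs to $\C$.
\end{corollary}

\begin{example}
The groups $\mathrm{SL}_2(7)$, $\mathrm{PGL}_2(7)$, and $\GL_3(2) \wr \GL_3(2)$ all occur as such quotients. On the other hand, if the additive group of a finite skew brace is soluble then $A_5$ is not a composition factor of its multiplicative group, or of any subgroup of that group.
\end{example}

\section{Lifting Hopf-Galois structures to Galois extensions} \label{sec_HGS}

We now apply these results to fields, beginning with the facts that we need from \cite{MLT}. Let $L/K$ be a finite separable extension, let $E/K$ be a finite Galois extension containing $L$, and write $G=\Gal(E/K)$, $G'=\Gal(E/L)$, and $X=G/G'$.

By \cite[Theorem 5.1]{MLT}, the Hopf-Galois structures on $L/K$ correspond bijectively to the group operations $\star$ on $X$, with identity $eG'$, for which left translation makes $(G,X)$ a skew bracoid. The group $(X,\star)$ is the \textit{type} of the structure. If $E$ is enlarged then $X$, which may be viewed as the set of $K$-embeddings of $L$ in a separable closure of $K$, does not change, and neither does the operation attached to a given structure. In the case $L=E$ this is the bijection of Stefanello and Trappeniers \cite{ST23} between Hopf-Galois structures on $E/K$ and skew braces $(G,\star,\cdot)$.

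In the structure on $E/K$ given by such a skew brace, $L$ is the fixed field of a normal Hopf subalgebra if and only if $G'$ is a strong left ideal. In that case the quotient Hopf algebra gives a Hopf-Galois structure on $L/K$, which corresponds to the operation induced by $\star$ on $X$ \cite[Theorem 5.9 and Proposition 5.10]{MLT}. We call it a \textit{quotient} of the structure on $E/K$.

To lift a structure on $L/K$ we must therefore realize a regular cover of $(G,X)$ by a field extension. Recall that a field is \textit{Hilbertian} if Hilbert's irreducibility theorem holds over it; examples include all global fields and all rational function fields $k(t)$ \cite[Chapter 13]{FJ}. The cover in Theorem \ref{thm_cover} is not convenient here, since realizing it would involve an inverse Galois problem for the arbitrary group $G'$. We avoid this by taking $T$ and $H$ in Proposition \ref{prop_wreath} to be symmetric groups, and using the following standard facts.

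\begin{proposition} \label{prop_embedding}
Let $K$ be Hilbertian, let $E/K$ be a finite Galois extension with group $G$, and let $\hat G = V \rtimes G$. Suppose that either
\begin{enumerate}
\item $V$ is a finite abelian group; or
\item $V = \prod_{y \in Y} \Sym(n_y)$, where $Y$ is a finite $G$-set, $n_y$ is constant on orbits, and $G$ acts by permuting the coordinates.
\end{enumerate}
Then there is a Galois extension $\hat E/K$ containing $E$, and an isomorphism $\Gal(\hat E/K) \cong \hat G$ under which restriction to $E$ is the projection onto $G$.
\end{proposition}
\begin{proof}
Case (i) is Ikeda's theorem on split embedding problems with abelian kernel; see \cite[Section 16.4]{FJ}.

In case (ii), let $F$ be the field of rational functions over $E$ in indeterminates $x_{y,k}$, where $y \in Y$ and $1 \leq k \leq n_y$. Let $G$ act on $E$ and on the index $y$, and let the factor $\Sym(n_y)$ permute $x_{y,1},\ldots,x_{y,n_y}$. This defines a faithful action of $\hat G$ on $F$. We have $F^V = E(s_{y,k})$, where $s_{y,k}$ is the $k$th elementary symmetric function of $x_{y,1},\ldots,x_{y,n_y}$. The group $G$ permutes the $s_{y,k}$, and so acts semilinearly on their $E$-span. By Galois descent this space has a basis $u_1,\ldots,u_d$ fixed by $G$. These elements are algebraically independent, and $F^{\hat G} = K(u_1,\ldots,u_d)$.

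Since $K$ is Hilbertian, we may specialize the $u_\ell$ to elements of $K$ in such a way that the Galois group is preserved \cite[Lemma 13.1.1]{FJ}. Extend the specialization to a place of $F$ that is the identity on $E$. Its residue field is the required field $\hat E$.
\end{proof}

\begin{theorem} \label{thm_main}
Let $K$ be a Hilbertian field and let $L/K$ be a finite separable extension. Then there is a finite Galois extension $E/K$ containing $L$ such that every Hopf-Galois structure on $L/K$ is a quotient of a Hopf-Galois structure on $E/K$. It may be chosen to contain any given finite Galois extension of $K$. For this $E$, passing to quotients gives bijections between
\begin{enumerate}
\item skew braces $(G,\star,\cdot)$ in which $G'$ is a strong left ideal, two being identified if they induce the same operation on $X$;
\item skew bracoids $(G,X)$, with identity $eG'$ and action by left translation;
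\item Hopf-Galois structures on $L/K$.
\end{enumerate}
\end{theorem}
\begin{proof}
The bijection between (ii) and (iii) is \cite[Theorem 5.1]{MLT}, and the map from (i) to (ii) is injective by definition. We must choose $E$ so that this map is surjective.

Let $E_0/K$ be any finite Galois extension containing $L$, and let $\star_1,\ldots,\star_m$ be the operations on the finite set $X$ that correspond to the Hopf-Galois structures on $L/K$. We construct finite Galois extensions $E_0 \subseteq E_1 \subseteq \cdots \subseteq E_m$ of $K$ such that each of $\star_1,\ldots,\star_k$ is induced by a skew brace with multiplicative group $G_k = \Gal(E_k/K)$ in which $\Gal(E_k/L)$ is a strong left ideal.

Suppose that $E_{k-1}$ has been constructed. Consider the skew bracoid $(G_{k-1},X)$ given by $\star_k$, whose stabilizer is $S=\Gal(E_{k-1}/L)$. Let $T=\Sym(S)$, let $\chi : S \rightarrow T$ be the left regular representation, and let $H$ be the stabilizer in $T$ of the point $e_S$. Since $\chi(S)$ is regular, $T=\chi(S)H$ and $\chi^{-1}(H)$ is trivial. Proposition \ref{prop_wreath} therefore gives a regular cover with $\hat G = V \rtimes G_{k-1}$, where
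\[ V \cong \Sym(|S|-1) \times \prod_{y \in X \setminus \{ e_X \}} \Sym(|S|) \]
and $G_{k-1}$ permutes the coordinates via $\gamma$. By Proposition \ref{prop_embedding}(ii) there is a Galois extension $E_k/K$ containing $E_{k-1}$ with $G_k = \hat G$, such that $\varphi$ is the restriction map. Then $\varphi^{-1}(S) = \Gal(E_k/L)$.

By Proposition \ref{prop_regular}, the operation $\star_k$ is induced by a skew brace on $G_k$ of the required kind. By Proposition \ref{prop_persist}, the same remains true of $\star_1,\ldots,\star_{k-1}$. The field $E=E_m$ has all the stated properties.
\end{proof}

If $K$ is an arbitrary field then $K(t)$ is Hilbertian, and the extensions $L/K$ and $L(t)/K(t)$ give rise to the same skew bracoids. Hence we have

\begin{corollary}
Every Hopf-Galois structure on a finite separable extension $L/K$ becomes, after base change to $K(t)$, a quotient of a Hopf-Galois structure on a finite Galois extension of $K(t)$.
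\end{corollary}

The structures on $E/K$ constructed in Theorem \ref{thm_main} usually have insoluble type. The results of Section \ref{sec_soluble} show exactly when this can be avoided.

\begin{theorem} \label{thm_soluble_type}
Let $K$ be a Hilbertian field, let $L/K$ be a finite separable extension, and let $J$ be the Galois group of its Galois closure. Then the following conditions are equivalent:
\begin{enumerate}
\item every nonabelian composition factor of $J$ is isomorphic to $\GL_3(2)$;
\item some finite Galois extension of $K$ containing $L$ admits a Hopf-Galois structure of soluble type;
\item there is an extension $E/K$ as in (ii) such that every Hopf-Galois structure of soluble type on $L/K$ is a quotient of a structure of soluble type on $E/K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Certainly (iii) implies (ii). If (ii) holds then $J$ is a quotient of the multiplicative group of a skew brace with soluble additive group, so (i) holds by Corollary \ref{cor_quotients}.

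Suppose that (i) holds. Apply Theorem \ref{thm_soluble}(iii) to the skew bracoid $(J,\{ e \})$, and realize the successive split covers using Proposition \ref{prop_embedding}(i). This gives a Galois extension $E_0/K$ containing $L$ that admits a structure of soluble type, and $\Gal(E_0/K) \in \C$.

Now repeat the induction in the proof of Theorem \ref{thm_main}, listing only those operations $\star_k$ for which $(X,\star_k)$ is soluble. At each step, obtain the regular cover of $(G_{k-1},X)$ from Theorem \ref{thm_soluble}(iii), and realize it one layer at a time by Proposition \ref{prop_embedding}(i). Every layer is a split extension with abelian kernel. Hence the Galois groups remain in $\C$, and Proposition \ref{prop_persist} carries the skew braces already constructed to skew braces on the larger group whose additive groups are still soluble. This proves (iii).
\end{proof}

\begin{example}
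Let $E_0/\mathbb{Q}$ be a Galois extension with group $\GL_3(2)$, and let $L$ be the fixed field of a subgroup of order $21$. By Example \ref{eg_168}, $L/\mathbb{Q}$ admits a Hopf-Galois structure of type $C_2^3$. As recalled in Section \ref{sec_introduction}, this is not a quotient of any structure on $E_0/\mathbb{Q}$. By Theorem \ref{thm_soluble_type} it is a quotient of a structure of soluble type on a larger Galois extension of $\mathbb{Q}$. By contrast, a quintic field whose Galois closure has group $S_5$ lies in no finite Galois extension of $\mathbb{Q}$ that admits a structure of soluble type.
\end{example}

We end by showing that Theorem \ref{thm_main} does not hold over all fields. We use a result of Byott \cite{By07}: if $P$ has order $2^k \geq 8$ and $\Hol(P)$ contains a cyclic regular subgroup, then $P$ is cyclic, dihedral, or generalized quaternion. For $|P| \geq 16$ it follows that $\Aut(P)$ is a $2$-group.

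\begin{proposition} \label{prop_counterexample}
Let $K$ be the field obtained from $\mathbb{Q}_5$ by adjoining a compatible system of roots $5^{1/2^n}$, for $n \geq 1$. There is an extension $L/K$ of degree $204$ with a Hopf-Galois structure that is not a quotient of any Hopf-Galois structure on a finite Galois extension of $K$.
\end{proposition}
\begin{proof}
The field $K$ is Henselian, with residue field $\F_5$ and value group $\mathbb{Z}[1/2]$. In a finite Galois extension of $K$ the inertia group therefore has odd order, and the quotient by it is cyclic. So every such extension has a Galois group with cyclic Sylow $2$-subgroups.

Let $E_0 = K(\zeta_{51},5^{1/51})$, where $\zeta_{51}$ is a primitive $51$st root of unity. The order of $5$ modulo $51$ is $16$, so
\[ J = \Gal(E_0/K) = \langle r,s \mid r^{51}=s^{16}=e, \; srs^{-1}=r^5 \rangle. \]
Let $L$ be the fixed field of $\langle s^4 \rangle$. Then $[L:K]=204$. Since $s^8$ does not commute with $r$, the subgroup $\langle s^4 \rangle$ has trivial core, and $E_0$ is the Galois closure of $L/K$.

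Define homomorphisms $\alpha,\beta : J \rightarrow S_4$ by
\[ \alpha(r)=e, \quad \alpha(s) = (1\,2\,3\,4), \quad \beta(r) = (1\,2\,3), \quad \beta(s) = (1\,2). \]
They agree modulo $A_4$, so $g \odot \nu = \beta(g)\nu\alpha(g)^{-1}$ is an action of $J$ on $A_4$, and it satisfies \eqref{eqn_relation}. The images of $\alpha$ and $\beta$ intersect trivially, so the stabilizer of $e$ is $\ker(\alpha) \cap \ker(\beta) = \langle r^3,s^4 \rangle$. Let $J$ also act on $\mathbb{Z}/17\mathbb{Z}$ by $r \odot z = z+1$ and $s \odot z = 5z$; here the stabilizer of $0$ is $\langle r^{17},s \rangle$. In the product action on $N = A_4 \times \mathbb{Z}/17\mathbb{Z}$ the stabilizer of the identity is $\langle s^4 \rangle$, which has index $204=|N|$. Hence $(J,N)$ is a skew bracoid, and it gives a Hopf-Galois structure of type $N$ on $L/K$.

Suppose that this is a quotient of a structure on a finite Galois extension $E/K$, with skew brace $(G,\star,\cdot)$. Then there is a surjection $\theta : (G,\star) \rightarrow A_4$. Since $E \supseteq E_0$, a Sylow $2$-subgroup $Q$ of $(G,\cdot)$ is cyclic of order at least $16$.

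Consider all the cosets $y \star P$, where $y \in G$ and $P$ runs through the Sylow $2$-subgroups of $(G,\star)$. Such a coset determines $P$, so their number is odd. The group $Q$ permutes them, since $x \cdot (y \star P) = (x \cdot y) \star {}^{\gamma(x)}P$. So $Q$ stabilizes some coset $y \star P$, and it acts regularly on this coset because it acts freely and $|Q|=|P|$. The permutations
\[ z \mapsto y^{-1} \star (x \cdot (y \star z)) = y^{-1} \star (x \cdot y) \star {}^{\gamma(x)}z \qquad (x \in Q) \]
of $P$ thus form a cyclic regular subgroup of $\Hol(P)$. By Byott's result, $\Aut(P)$ is a $2$-group.

However, $\theta(P)$ is the four-group in $A_4$, and its preimage $M$ is a normal subgroup of index $3$ in $(G,\star)$ containing $P$. By the Frattini argument some element outside $M$ normalizes $P$. This element induces an automorphism of order $3$ on $\theta(P)$, so $3$ divides $|\Aut(P)|$. This is a contradiction.
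\end{proof}

We do not know whether the conclusion of Theorem \ref{thm_main} holds when $K$ is a finite extension of $\mathbb{Q}_p$.

\begin{thebibliography}{99}

\bibitem{By07} N.~P. Byott. Hopf-Galois structures on almost cyclic field extensions of 2-power degree. \textit{J. Algebra}, 318:351--371, 2007.

\bibitem{By24} N.~P. Byott. On insoluble transitive subgroups in the holomorph of a finite soluble group. \textit{J. Algebra}, 638:1--31, 2024.

\bibitem{BC12} N.~P. Byott and L.~N. Childs. Fixed-point free pairs of homomorphisms and nonabelian Hopf-Galois structures. \textit{New York J. Math.}, 18:707--731, 2012.

\bibitem{CKMT} I. Colazzo, A. Koch, I. Martin-Lyons, and P.~J. Truman. Skew bracoids containing a skew brace. arXiv:2404.15929, 2024.

\bibitem{Da26} M. Damele. Determinant characters and multiplicative solubility of finite skew braces. arXiv:2610.28420, 2026.

\bibitem{DFT} M. Di Matteo, M. Ferrara, and M. Trombetti. A counterexample to Byott's conjecture for finite skew braces. arXiv:2607.22795, 2026.

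\bibitem{FJ} M.~D. Fried and M. Jarden. \textit{Field Arithmetic}. Springer, third edition, 2008.

\bibitem{GP87} C. Greither and B. Pareigis. Hopf Galois theory for separable field extensions. \textit{J. Algebra}, 106:239--258, 1987.

\bibitem{GV17} L. Guarnieri and L. Vendramin. Skew braces and the Yang-Baxter equation. \textit{Math. Comp.}, 86:2519--2534, 2017.

\bibitem{Gu83} R.~M. Guralnick. Subgroups of prime power index in a simple group. \textit{J. Algebra}, 81:304--311, 1983.

\bibitem{MLT} I. Martin-Lyons and P.~J. Truman. Skew bracoids. \textit{J. Algebra}, 638:751--787, 2024. arXiv:2305.15848.

\bibitem{SV18} A. Smoktunowicz and L. Vendramin. On skew braces (with an appendix by N. Byott and L. Vendramin). \textit{J. Comb. Algebra}, 2:47--86, 2018.

\bibitem{ST23} L. Stefanello and S. Trappeniers. On the connection between Hopf-Galois structures and skew braces. \textit{Bull. Lond. Math. Soc.}, 55:1726--1748, 2023.

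\end{thebibliography}

\end{document}
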